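\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\bf {\em Proof.}}\ }
\title{Column Exchanges and Biliaison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hartshorne's form of the theorem of Gaeta: every standard determinantal scheme is reached from a linear variety by ascending Gorenstein biliaisons. The inductive step replaces one column of the matrix by a column of degree one less. The only result on determinantal ideals that it needs is the theorem of Eagon and Northcott.

Exchanging columns also shortens the proof of Hartshorne's theorem that Gorenstein biliaison and even strict Gorenstein liaison agree in codimension three.
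\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Kleppe, Migliore, Mir\'o-Roig, Nagel and Peterson extended a theorem of Gaeta by showing that standard determinantal schemes are glicci \cite[3.6]{KMMNP}. Hartshorne \cite[4.1]{H} strengthened this: such a scheme $V$ is reached from a linear variety by ascending Gorenstein biliaisons. Our main purpose is to give a simpler proof of his theorem $(2.1)$.

Hartshorne's proof, like Gorla's extension of it to minors of any size \cite{G}, deletes a column of the matrix to obtain a scheme $S\supseteq V$, and then deletes a row to obtain a second divisor on $S$. That $S$ has the right codimension is quoted from Step~I of the proof of \cite[3.6]{KMMNP}, or from a height inequality of Bruns \cite{B}. That a row can be deleted, after general operations on the matrix, comes from the theory of good determinantal schemes \cite{KMNP}. Hartshorne then compares the two divisors by an identity among minors.

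We keep the scheme $S$, but choose the second divisor differently. Write the deleted column as $u=\sum x_iv_i$, where the $x_i$ are the coordinates. The ratios $s_i=v_i/u$ make sense as sections of $\OO(-1)$ on $S-V$, and
\[
\sum x_is_i=1.
\]
This equation shows that $S-V$ contains no complete curve, which gives the codimension of $S$. It also shows that some combination $s=v/u$ of the $s_i$ is generically invertible. Multiplication by $s$ is then a biliaison that replaces the column $u$ by $v$ and lowers the degree. None of the three ingredients above is needed, and complete intersections are covered by the same step.

The second result of \cite{H} is that in codimension three, Gorenstein biliaison is the same relation as even strict Gorenstein liaison \cite[3.6, 5.1]{H}. We prove this in $(3.1)$, independently of $(2.1)$. There the plan is Hartshorne's. The saving is that one lemma on Hilbert--Burch matrices replaces his appeals to Rao's theorem, to Gaeta's theorem in codimension two, and to \cite{CH}.

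No result of \cite{H} is used in the proofs. We cite that paper by the numbering of its arXiv version.

\section{Biliaison}

Let $R=k[x_0,\dots,x_n]$ and $\mm=(x_0,\dots,x_n)$. Like \cite{H}, we make general choices, so the field $k$ is infinite; its characteristic is arbitrary. Ideals, modules and their elements are homogeneous. Schemes that are linked or bilinked are understood to be nonempty, equidimensional and without embedded components. We write ACM for arithmetically Cohen--Macaulay, and $G_0$ for Gorenstein at each generic point.

Let $X\subseteq\PP^n$ be ACM of positive dimension. Let $\Lambda=R/I_X$, and let $Q$ be the ring obtained by inverting the homogeneous non-zero-divisors of $\Lambda$. By a {\em divisor} on $X$ we mean a subscheme $V$ of pure codimension one without embedded components, and we put $J_V=I_V/I_X$. Since $J_V$ contains a non-zero-divisor, any isomorphism between twists of two such ideals is multiplication by a unit of $Q$. The definition in \cite[\S3]{H} can therefore be stated as follows.

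\head{Definition.} The scheme $V_2$ is obtained from $V_1$ by an {\em elementary Gorenstein biliaison} of height $h$ if both are divisors on an ACM scheme $X$ satisfying $G_0$, and $J_{V_2}=fJ_{V_1}$ for a unit $f\in Q$ of degree $h$. In other words, $V_2\sim V_1+hH$ on $X$. The biliaison is {\em ascending} if $h>0$. These steps generate the equivalence relation of {\em Gorenstein biliaison}.

\medskip
Comparing Hilbert polynomials in $J_{V_2}\cong J_{V_1}(-h)$ gives
\begin{equation}\label{deg}
\deg V_2=\deg V_1+h\deg X.
\end{equation}
Nothing else in this section is needed to construct the biliaisons in $(2.1)$.

Two schemes $V,W$ are {\em linked} by an arithmetically Gorenstein scheme $Y$ containing them if $I_Y:I_V=I_W$ and $I_Y:I_W=I_V$. A scheme is {\em glicci} if a chain of such links joins it to a complete intersection. A divisor $Y$ on an ACM scheme $X$ satisfying $G_0$ is {\em twisted anticanonical} if $J_Y$ is isomorphic to a twist of the canonical module $\omega$ of $\Lambda$. A link by such a $Y$ is a {\em strict Gorenstein link}. We use two groups of classical facts.

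\begin{itemize}
\item[(C)] The module $\omega$ is maximal Cohen--Macaulay, with endomorphism ring $\Lambda$. At a prime, it is cyclic if and only if it is free of rank one, if and only if $\Lambda$ is Gorenstein there. If a proper ideal $K$ is isomorphic to a twist of $\omega$, then $\Lambda/K$ is Gorenstein of dimension $\dim\Lambda-1$ \cite[\S\S3.3, 3.6]{BH}.
\item[(L)] If $V$ is properly contained in an arithmetically Gorenstein scheme $Y$ of the same dimension, then $I_Y:I_V$ defines a scheme $W$ linked to $V$ by $Y$. If $V$ is ACM, then so is $W$, and $I_W/I_Y$ is a twist of the canonical module of $R/I_V$. If $V$ and $W$ have no common component, then $I_Y=I_V\cap I_W$, and the link is called {\em geometric} (\cite{PS}, \cite[\S21.10]{E}).
\end{itemize}

\head{Lemma 1.1.} {\em Let $Z\subseteq Y$ and $Z'\subseteq Y'$ be divisors on $X$, with $Y$ and $Y'$ twisted anticanonical. If $J_{Y'}=fJ_Y$ and $J_{Z'}=gJ_Z$ for units $f,g$ of $Q$, then the colon ideals in $\Lambda$ satisfy}
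\[
J_{Y'}:J_{Z'}=fg^{-1}(J_Y:J_Z).
\]

\pf An element of $Q$ that multiplies $J_Z$ into $J_Y$ multiplies $J_Y$ into itself, so it lies in $\Lambda$ by (C). The same holds for $Z'$ and $Y'$. Both colons may thus be computed in $Q$, where the formula is clear. \qed

\medskip
The next result is \cite[3.5]{H}, and the proof is the one given there, written with colon ideals.

\head{Proposition 1.2.} {\em An elementary Gorenstein biliaison is a composition of two strict Gorenstein links.}

\pf Let $J_{V_2}=fJ_{V_1}$ on $X$. By $G_0$, a general element $e\in\omega$ of large degree generates $\omega$ freely at each generic point of $X$. Then $\Lambda e$ is free, and some non-zero-divisor multiplies $\omega$ into $\Lambda e$. So a twist of $\omega$ is isomorphic to an ideal $K$. Multiplying by another non-zero-divisor, we may assume $K\subseteq\mm J_{V_1}$. Now $K$ and $fK$ define twisted anticanonical divisors properly containing $V_1$ and $V_2$ respectively. By $(1.1)$ with $g=f$, they link $V_1$ and $V_2$ to the same scheme. \qed

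\section{Standard determinantal schemes}

A {\em homogeneous matrix} is one whose columns are homogeneous elements of a graded free $R$-module $G$. A subscheme $V\subseteq\PP^n$ of codimension $c$, with $1\le c\le n$, is {\em standard determinantal} if $I_V$ is the ideal $I_t(A)$ of $t\times t$ minors of a homogeneous $t\times(t+c-1)$ matrix $A$, for some $t\ge1$. The theorem of Eagon and Northcott \cite{EN} is the following.

\begin{itemize}
\item[(EN)] If $A$ is a homogeneous $t\times(t+c-1)$ matrix and $I_t(A)\ne R$, then $I_t(A)$ has height at most $c$. If the height is $c$, then $R/I_t(A)$ is Cohen--Macaulay.
\end{itemize}

\noindent This holds trivially for $c=0$, when the ideal is zero.

\head{Theorem 2.1.} {\em Let $V\subseteq\PP^n$ be a standard determinantal scheme. Then a finite chain of ascending elementary Gorenstein biliaisons leads from a linear variety to $V$. In particular, $V$ is glicci.}

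\pf Suppose that $V$ is not linear. We will obtain it from another standard determinantal scheme by an elementary Gorenstein biliaison of height one. The first assertion then follows by induction on the degree, using \eqref{deg}, and the second follows by $(1.2)$.

Let $I_V=I_t(A)$ with $t$ as small as possible. The entries of $A$ lie in $\mm$, since a unit entry could be split off by row and column operations. Write $A=(B\,|\,u)$, where $u\in G_d$ is the last column. If $t=1$, reorder so that the entry $u$ is not linear. Since $u\in\mm G$, we can write
\[
u=x_0v_0+\dots+x_nv_n,\qquad v_i\in G_{d-1}.
\]
Let $S\supseteq V$ be the scheme defined by $I_t(B)$, and let ${\mathcal E}$ be the sheaf associated to $\coker B$.

\medskip
{\em Step 1. Division by $u$.} At a point outside $V$, the matrix $A$ has rank $t$, so $B$ has rank at least $t-1$. Over the local ring, $B$ is therefore equivalent to the direct sum of an identity matrix of size $t-1$ and a row $(g_1,\dots,g_{c-1})$. Thus outside $V$, the scheme $S$ is locally defined by $c-1$ equations, and ${\mathcal E}$ is an invertible $\OO_S$-module. It is generated there by $u$, because $A$ is surjective. Hence each $v\in G_{d-1}$ has a well-defined ratio $v/u\in H^0(S-V,\OO_S(-1))$. The sections $s_i=v_i/u$ satisfy
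\begin{equation}\label{one}
x_0s_0+\dots+x_ns_n=1.
\end{equation}

\medskip
{\em Step 2. The scheme $S$.} On an integral projective curve, $\OO(-1)$ has no nonzero section. So by \eqref{one}, no such curve lies in $S-V$. A linear space of dimension $c-1$ disjoint from $V$ therefore meets $S$ in a finite set, whence $S$ has codimension at least $c-1$. By (EN), $S$ is ACM of pure codimension $c-1$, with $I_S=I_t(B)$. Its generic points lie outside $V$, where it is locally a complete intersection by Step~1. So $S$ satisfies $G_0$.

\medskip
{\em Step 3. The exchange.} By \eqref{one}, the $s_i$ have no common zero. As $k$ is infinite, there is a $k$-linear combination $v$ of the $v_i$ such that $s=v/u$ vanishes at no generic point of $S$. Then $s$ is a unit of degree $-1$ in the ring $Q$ of $S$.

Let $C$ consist of any $t-1$ columns of $B$. Modulo $I_S$, the linear function $y\mapsto\det(C\,|\,y)$ kills every column of $B$, so it factors through $\coker B$. Since $v=su$ in ${\mathcal E}$ on $S-V$, we get $\det(C\,|\,v)=s\det(C\,|\,u)$ in $Q$. Letting $C$ vary, we find
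\begin{equation}\label{exch}
I_t(B\,|\,v)/I_S=s\cdot(I_V/I_S).
\end{equation}
This ideal contains a non-zero-divisor, so $I_t(B\,|\,v)$ has height at least $c$. Also $I_t(B\,|\,v)\subseteq\mm$: for $t\ge2$ each maximal minor involves a column of $B$, and for $t=1$ the entry $v$ has positive degree. By (EN), $I_t(B\,|\,v)$ is the ideal of a standard determinantal scheme $V'$ of codimension $c$. Equation \eqref{exch} now reads $J_V=s^{-1}J_{V'}$, which is an elementary Gorenstein biliaison of height one on $S$. \qed

\head{Example 2.2.} For the twisted cubic, take
\[
B=\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix},\qquad
u=x_2\begin{pmatrix}1\\0\end{pmatrix}+x_3\begin{pmatrix}0\\1\end{pmatrix}.
\]
Then $S$ is a quadric cone. With $\Delta=x_0x_3-x_1x_2$, we have $s_2=-x_1/\Delta$ and $s_3=x_0/\Delta$. Multiplication by $s_3$ carries the ideal of the cubic in $S$ to the ideal of the line $x_0=x_1=0$.

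\head{Remark 2.3.} Regarding the deleted column as a section of ${\mathcal E}$ that cuts out $V$ is a known device; see \cite{KMNP} and \cite{KM}. A related construction in the ascending direction is \cite[3.1]{G2}, which shows that certain basic double links of standard determinantal schemes are again standard determinantal. What we add is equation \eqref{one} and its use in Steps 2 and 3.

\section{Strict Gorenstein liaison in codimension three}

We use the Hilbert--Burch theorem \cite[20.15]{E} in the following form.

\begin{itemize}
\item[(HB)] The ideal of an ACM scheme of codimension two is $I_t(A)$ for some homogeneous $(t+1)\times t$ matrix $A$. For any such matrix with $I_t(A)$ of height two, the map $y\mapsto\det(A\,|\,y)$ identifies $\coker A$ with a twist of $I_t(A)$.
\end{itemize}

\noindent The canonical module of $R/I_t(A)$ is then a twist of the cokernel of the transpose of $A$. So by (C), the scheme satisfies $G_0$ if and only if $A$ has rank $t-1$ at each of its generic points.

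\head{Theorem 3.1.} {\em Two subschemes of codimension three in $\PP^n$ are in the same Gorenstein biliaison class if and only if they are joined by an even number of strict Gorenstein links.}

\pf One direction is $(1.2)$. For the other, it is enough to show that all the schemes strictly linked to a fixed scheme $Z$ of codimension three lie in one Gorenstein biliaison class.

Let $X\supseteq Z$ be an ACM scheme of codimension two satisfying $G_0$. As in the proof of $(1.2)$, there are twisted anticanonical divisors on $X$ properly containing $Z$. By $(1.1)$ with $g=1$, the schemes that they link to $Z$ all lie in one Gorenstein biliaison class, which we call $r(X)$. We must show that $r(X)$ does not depend on $X$.

Put $\fa=\mm I_Z$. Suppose first that a complete intersection $T$ links $X$ geometrically to a scheme $X^*$ with $I_{X^*}\subseteq\fa$. Then $X^*$ is ACM and generically a complete intersection. We have
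\[
(I_X+I_{X^*})/I_X\cong I_{X^*}/I_T,
\]
and likewise with $X$ and $X^*$ interchanged. By (L) and (C), $I_X+I_{X^*}$ is therefore the ideal of a scheme $Y\supseteq Z$ that is twisted anticanonical on both $X$ and $X^*$. Moreover $Y\ne Z$, for otherwise $I_Z=I_X+\mm I_Z$, and Nakayama's lemma would give $I_Z=I_X$. Linking $Z$ by $Y$, we obtain
\begin{equation}\label{link}
r(X)=r(X^*).
\end{equation}

Call a homogeneous $(t+1)\times t$ matrix $A$ {\em admissible} if $I_t(A)\subseteq I_Z$, and $A$ has rank $t$ at all points of $\PP^n$ of codimension at most one, and rank at least $t-1$ at all points of codimension two. By (EN) and (HB), the schemes $X_A$ defined by admissible matrices are exactly the schemes $X$ under consideration. By Lemma~3.2 below and \eqref{link}, replacing a column of $A$ by a general column of large degree with entries in $\fa$ preserves both admissibility and the class $r(X_A)$.

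Now let $A_1,A_2$ be admissible, with columns in the free modules $G_1,G_2$. The matrices
\[
\begin{pmatrix}A_1&0\\0&\mathrm{id}_{G_2}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\mathrm{id}_{G_1}&0\\0&A_2\end{pmatrix}
\]
are admissible, define $X_{A_1}$ and $X_{A_2}$, and have their columns in the same module $G_1\oplus G_2$. Replace their columns one after another, using at each stage the same general column for both. At the end the two matrices are equal. Hence $r(X_{A_1})=r(X_{A_2})$. \qed

\head{Lemma 3.2.} {\em Let $A=(B\,|\,u)$ be admissible, with columns in $G$. For all $d\gg0$ and general $v\in(\fa G)_d$, the matrix $A'=(B\,|\,v)$ is admissible. Moreover, $X=X_A$ and $X'=X_{A'}$ are geometrically linked by complete intersections to a common scheme $X^*$ with $I_{X^*}\subseteq\fa$.}

\pf For $d\gg0$, the space $(\fa G)_d$ generates the sheaf $\widetilde G(d)$ outside $Z$, hence at all points of codimension at most two. So a general $v$ is outside the span of the columns of $A$ at the generic points of $\PP^n$ and of $X$. The square matrix $N=(B\,|\,u\,|\,v)$ then has nonzero determinant $F\in\fa$, and has rank at least $t$ at every point of codimension at most two. Thus $A'$ has rank at least $t-1$ at these points.

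On $\PP^n-X$ the cokernel of $B$ is locally free of rank two, and its $d$-th twist is generated by $(\fa G)_d$. Vanishing at a given point imposes two linear conditions on $v$. Counting dimensions, we see that a general $v$ vanishes in this cokernel only in codimension at least two. So $A'$ has rank $t$ in codimension at most one. Since $I_t(A')\subseteq\fa$, the matrix $A'$ is admissible.

Let $L=\coker N$ and $D=R/(F)$. By (HB), we have up to twists
\[
I_X/(F)\cong L\cong I_{X'}/(F).
\]
As $L$ is cyclic at all points of codimension at most two, a general $w\in\fa L$ of large degree generates $L$ at the generic points of $X$, of $X'$, and of the hypersurface $F=0$. Let $g\in I_X$ and $g'\in I_{X'}$ represent $w$. At the generic points of the hypersurface, $I_X$ and $I_{X'}$ are the unit ideal, so $g$ and $g'$ are non-zero-divisors in $D$. Thus $(F,g)$ and $(F,g')$ are complete intersections, and $Dw$ is free over $D$. Put
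\[
I^*=\Ann_R(L/Dw)=(F,g):I_X=(F,g'):I_{X'}.
\]

If $h\in I^*$, there is a linear map $\psi:L\to D$ with $hy=\psi(y)w$ for all $y\in L$. Taking $y=w$ shows that the class of $h$ in $D$ is $\psi(w)$, which lies in $\fa D$. Since $F\in\fa$, we conclude that $I^*\subseteq\fa$. In particular $I^*\ne R$, so by (L) it defines a scheme $X^*$ linked to both $X$ and $X'$. These links are geometric, because $L/Dw$ vanishes at the generic points of $X$ and $X'$. \qed

\head{Remark 3.3.} The reduction to a chain of geometric links containing $Z$, and the argument for \eqref{link}, are Hartshorne's \cite[5.1, 5.3]{H}. So is the idea of replacing relations one at a time by general ones vanishing on $Z$, which he adapts from \cite{CH} in \cite[5.2]{H}. That lemma treats all locally Cohen--Macaulay schemes of codimension two satisfying $G_0$, while the theorem needs only the ACM case. In that case a direct sum provides the common module $G$, and the single element $w$ provides both links, whether or not $X$ and $X'$ share a component.

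\section{Conclusion}

Both theorems come from changing one column of a matrix. For a standard determinantal scheme, the column is replaced by one of lower degree, and this is a biliaison on the scheme defined by the other columns. In codimension three, the column belongs to the matrix of the ACM scheme that carries the link. It is replaced by one of high degree vanishing on $Z$, and the biliaison class of the residual scheme does not change.

The argument for \eqref{link} is valid in every codimension. The restriction in $(3.1)$ enters through the Hilbert--Burch theorem, which lets us connect any two of the schemes $X$. We make no claim about the converse of $(1.2)$ in higher codimension.

\end{document}
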